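# Optimal joint gradient and Hessian estimation for variational quantum algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variational quantum algorithms obtain gradients and Hessians from finitely many circuit runs. For two-design circuits, the benchmark is the optimally scaled parameter-shift estimator [Phys. Rev. A **107**, 042421 (2023)], which treats one component at a time. We construct estimators that run the same circuit forward and measure the same observable, but accumulate all components together in small quantum counters. For $P$ parameters, $N$ copies and large dimension $d$, the mean squared error per gradient component falls from $1/(2d+N/P)$ to $1/[2d+4N/(1+\sqrt P)^2]$. We obtain the corresponding formula for mixed derivatives of every order. For fixed $P$ and $d\to\infty$, we prove that no protocol based on forward runs improves on it, even with adaptivity and unlimited quantum memory. At high precision, the saving in copies approaches a factor of 4 for gradients and 16 for Hessians, and these factors also hold for the worst-case variance over arbitrary circuits. At coarse precision, the Hessian needs only $\mathcal O(Pd)$ copies, whereas every conventional shift or Hadamard-test strategy needs $\Omega(P^2d)$.

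## I. Introduction

Large quantum computations remain limited by the depth of the circuits that can be run reliably. This has drawn attention to variational quantum algorithms (VQAs) [1], in which a classical optimizer tunes a parametrized circuit of moderate depth. The optimizer usually needs the gradient of a circuit function, and sometimes its Hessian. Both are estimated by sampling, so the accuracy reachable with a given number of circuit runs is a basic cost of the algorithm.

The standard tool is the parameter-shift (PS) rule [2]. Mari, Bromley and Killoran [3] introduced a scaled version (SPS) that accepts a bias in exchange for a smaller variance. Teo [4] computed the errors of difference and SPS estimators averaged over two-design circuits, optimized them, and showed that SPS always beats PS. Later work treated noisy circuits [5] and developed Bayesian estimators with freely chosen shifts [6,7]. Coyle *et al.* [8] gave directional estimators that nearly saturate a Cramér–Rao bound for noisy function evaluations. For a related Fisher-matrix task, Sulimov and Lehmann [9] found that collective measurements on the standard shifted circuits do not help asymptotically, and left other circuit designs open. Larger savings are known for specially structured circuits [10,11] or when the circuit can be inverted [12–14].

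In this article, we determine the smallest error achievable when a generic circuit is only run forward, as in Ref. [4]. For the gradient, we prove that SPS is asymptotically optimal among all conventional strategies, including adaptive and nonlinear ones. We then construct *counter estimators* that surpass this limit for every $P\geq2$, and prove a matching lower bound. The construction and the bound extend to Hessians and higher mixed derivatives, where the savings are larger.

Several ingredients are known. Ancilla-controlled derivative circuits appear in Refs. [15,16]. Accumulating many copies in shared quantum pointers, and analyzing the disturbance in the pointers' momentum basis, are ideas of Verdon, Pye and Broughton [17] and of Sinha [18]. It is also known that observables whose commutators have zero mean can be estimated jointly at no asymptotic cost [19]. Our contributions are the weighted superposition of derivative states to which these ideas are applied, the resulting error formulas, and the proofs of their optimality.

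## II. Background: Variational circuits and their derivatives

We consider an $n$-qubit circuit of dimension $d=2^n$ with $P$ Pauli-encoded parameters,

$$
U(\boldsymbol\theta)=W_Pe^{-i\theta_P\sigma_P/2}W_{P-1}\cdots W_1e^{-i\theta_1\sigma_1/2}W_0,\qquad f(\boldsymbol\theta)=\langle\mathbf 0|U^\dagger OU|\mathbf 0\rangle. \tag{1}
$$

Here $O$ and the $\sigma_j$ are non-identity Pauli operators. The modules $W_j$ contain all other gates, including any data encoding. By absorbing the current angles into them, we may differentiate at $\boldsymbol\theta=0$. Following Ref. [4], the *two-design sandwich* (TDS) condition means that $W_0,\dots,W_P$ are drawn independently from unitary two-designs.

For a subset $a\subseteq\{1,\dots,P\}$, let $|\psi_a\rangle$ be the output state when $-i\sigma_j$ is inserted at every position $j\in a$. Define

$$
G_{ab}=\langle\psi_a|\psi_b\rangle,\qquad M_{ab}=\langle\psi_a|O|\psi_b\rangle. \tag{2}
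$$

Let $S$ be a set of $r$ distinct parameters. By the product rule, the corresponding mixed derivative is

$$
y_S=\Big(\prod_{j\in S}\partial_j\Big)f=2^{-r}\sum_{a\subseteq S}M_{a,S\setminus a}=2^{1-r}\sum_{e\in E_S}m_e. \tag{3}
$$

In the last expression, $E_S$ consists of the $2^{r-1}$ unordered pairs $e=\{a,b\}$ with $b=S\setminus a$, and $m_e=\operatorname{Re}M_{ab}$. We call these pairs *edges* and their members *vertices*. Distinct edges in one $E_S$ share no vertex.

The case $r=1$ gives the gradient, and $r=2$ gives the off-diagonal Hessian. Diagonal components are discussed in Sec. VII. We write

$$
Q=\binom Pr,\qquad k=\sum_{t=0}^r\binom Pt
$$

for the numbers of components and vertices. The order $r$ is fixed throughout, and constants in $\mathcal O(\cdot)$ depend only on $r$.

## III. Figure of merit: mean squared error of all components

We use $\mathbb E$ for sampling averages and $\langle\cdot\rangle$ for circuit averages. One *copy* is one run of the circuit, and $N$ counts the copies spent on all $Q$ components together. The figure of merit is

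$$
\mathrm{MSE}=\frac1Q\sum_{|S|=r}\big\langle\mathbb E[(\widehat y_S-y_S)^2]\big\rangle. \tag{4}
$$

An estimator that treats components separately has $N/Q$ copies for each. For $r=1,2$, the optimized SPS errors of Ref. [4] under the TDS condition then read

$$
\mathrm{MSE}_{\rm SPS}=\frac{1+\mathcal O(1/d)}{2^rd+N/Q}. \tag{5}
$$

The unscaled PS estimator has variance at most $Q/N$, with equality when the shifted function values vanish.

## IV. Results: Sampling errors of counter estimators

### A. The counter method

Choose weights $w_a\geq0$ on the vertices, with $\sum_aw_a=1$. Prepare $P$ index qubits in $\sum_a\sqrt{w_a}|a\rangle$, and let the $j$th qubit control the gate $-i\sigma_j$. One run of the circuit then produces

$$
|\Psi\rangle=\sum_a\sqrt{w_a}\,|a\rangle|\psi_a\rangle. \tag{6}
$$

For an edge $e=\{a,b\}$, the operator $X_e=|a\rangle\langle b|+|b\rangle\langle a|$ has eigenvalues in $\{0,\pm1\}$. The mean of $X_e\otimes O$ in the state (6) is $2\sqrt{w_aw_b}\,m_e$.

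Different $X_e$ need not commute, so they cannot all be read from one copy. We therefore read only their totals over a batch of $B$ copies. Fix an integer $L\geq2$, put $\delta=\pi/(2L)$, and order the edges to be estimated.

1. For each edge, prepare an integer-valued quantum counter in the state $L^{-1/2}\sum_{|x|\leq L}\cos(\delta x)|x\rangle$. This is the familiar optimal clock state [20].
2. For each copy, prepare $|\Psi\rangle$ and measure $O$, obtaining $o=\pm1$. For each edge in order, coherently add the eigenvalue of $oX_e$ to its counter. Discard the circuit and index qubits.
3. After $B$ copies, measure the counter values $x_e$.

Each counter stays within $|x|\leq L+B$ and so needs $\mathcal O(\log(L+B))$ qubits. Let $n_e$ be the number of earlier edges sharing a vertex with $e$. The estimate from one batch is

$$
\widehat m_e=\frac{x_e}{2Bc_e\sqrt{w_aw_b}},\qquad c_e=(\cos\delta)^{n_e}, \tag{7}
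$$

and we average it over batches. Appendix A shows that $\widehat m_e$ is exactly unbiased for every circuit.

If $X_e\otimes O$ alone were measured on all $N$ copies, the variance would be at most

$$
\frac{w_a+w_b}{4Nw_aw_b}=\frac1{2Nh(w_a,w_b)},\qquad h(w,w')=\frac{2ww'}{w+w'}, \tag{8}
$$

where we set $h(0,0)=0$. The counters let us approach this value for many edges at once. The saving comes from shared vertices. For example, all $P$ gradient components use the same reference state $|\psi_\emptyset\rangle$, whose weight is paid for only once.

### B. Sampling errors for arbitrary circuits

**Result 1.** *Let $P>r$. There is a threshold $N_0$, polynomial in $P$ and independent of $d$, such that the following holds for $N\geq N_0$. The counter method gives estimators of all $Q$ components that, for every circuit of the form (1), are unbiased and satisfy*

$$
\operatorname{Var}\widehat y_S\leq\big[1+\mathcal O(P^{-1/4})\big]\frac{Q}{4^rN}. \tag{9}
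$$

For large $P$, this is a quarter of the worst-case PS variance for gradients and a sixteenth for Hessians. No two-design assumption is used. The derivation is in Appendix C.1.

## V. Results: Optimally tuned estimators

### A. Optimal counter estimators

Under the TDS condition, we can also scale the estimates, as in Refs. [3,4]. We use a separate factor for each edge:

$$
\widehat y_S=2^{1-r}\sum_{e\in E_S}\lambda_e\widehat m_e.
$$

Give every vertex of size $t$ the same weight $w_t$, and define

$$
R_r(N)=\min_{w}\ \frac1{4^r}\sum_{t=0}^r\frac{\binom rt}{d+Nh(w_t,w_{r-t})},\qquad w_t\geq0,\quad\sum_t\binom Ptw_t=1. \tag{10}
$$

**Result 2.** *Assume the TDS condition, $0<\eta\leq1/4$ and $d\geq k^3\eta^{-6}$. For every $N$, a counter estimator with batch size $B=\lceil k^3\eta^{-5}\rceil$ achieves*

$$
\mathrm{MSE}\leq[1+\mathcal O(\eta)]\,R_r(N). \tag{11}
$$

The derivation is in Appendix C.2. The condition on $d$ only asks that the qubit number exceed a multiple of $\log(P/\eta)$.

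The minimum of $1/w+1/w'$ subject to $w+mw'=1$ is $(1+\sqrt m)^2$. Hence

$$
R_1(N)=\frac1{2d+4N/(1+\sqrt P)^2}, \tag{12}
$$

$$
R_2(N)=\frac18\min_{0\leq\xi\leq1}\left[\frac1{d+\xi N/P}+\frac1{d+2(1-\xi)N/(1+\sqrt Q)^2}\right]. \tag{13}
$$

When there is only one component ($P=r$), both reduce to the leading term of Eq. (5).

### B. The limit of forward protocols

A *forward protocol* learns about the modules only through $N$ runs of the circuit. It has a quantum memory of arbitrary finite size. During a run, it may replace the $j$th rotation by any unitary of the form $1\otimes E+\sigma_j\otimes F$ on circuit and memory. Between runs, it may perform any operation on the output and the memory. This covers parameter shifts, Hadamard tests, mid-circuit measurements of the $\sigma_j$, collective measurements and counter estimators.

The output of each run lies in $\operatorname{span}\{|\psi_a\rangle\}\otimes\text{memory}$. We say that the protocol uses $K$ *branches* if only subsets $a$ from a fixed family of size $K$ occur. We always include the $k$ vertices in this family, so $k\leq K\leq2^P$.

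**Result 3.** *Assume the TDS condition with $W_P$ Haar distributed. For every $N$, every forward protocol with $K$ branches satisfies*

$$
\mathrm{MSE}\geq\big[1-\mathcal O(K/\sqrt d)\big]R_r(N). \tag{14}
$$

*If the runs use fresh, mutually unentangled ancillas and settings fixed in advance, the bound holds with $k$ in place of $K$, for any joint final measurement.*

Appendix D.1 gives the proof. For fixed $P$ and $d\to\infty$, Results 2 and 3 identify $R_r(N)$ as the optimal error of all forward protocols, uniformly in $N$. The same conclusion holds for $P$ polynomial in $n$ if each branch involves a bounded number of gates, or if the last sentence of Result 3 applies.

### C. The limit of single-shot protocols

A forward protocol is *single-shot* if each run yields only the outcome $o=\pm1$ and the result of measuring its ancillas in a basis chosen before that run. Settings may depend on all earlier data, and the data processing is arbitrary. This class contains the shift-based estimators of Refs. [2–8], simultaneous-perturbation methods and the usual Hadamard tests.

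**Result 4.** *Assume the TDS condition with $W_P$ Haar distributed. Every single-shot protocol satisfies*

$$
\mathrm{MSE}\geq\frac{1-\mathcal O(k/\sqrt d)}{2^rd+\beta_rN/Q},\qquad\beta_r=\binom r{\lfloor r/2\rfloor}. \tag{15}
$$

The proof is in Appendix D.2. Since $\beta_1=1$, SPS is the asymptotically optimal single-shot gradient estimator. Since $\beta_2=2$, no single-shot Hessian estimator saves more than a factor of two over SPS.

## VI. Performance

All comparisons in this section are to leading order for large $d$.

### A. High-precision estimation

As $N\to\infty$, Eq. (10) and the Cauchy–Schwarz inequality give $NR_r(N)\to\Gamma_r$, where

$$
\Gamma_r=\min_w\frac1{4^r}\sum_t\frac{\binom rt}{w_t}=\frac1{4^r}\left[\sum_{t=0}^r\sqrt{\binom rt\binom Pt}\right]^2. \tag{16}
$$

The corresponding constant for PS and SPS is $Q$. The factor $Q/\Gamma_r$ saved in copies takes the following values.

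| $P$ | 2 | 10 | 100 | 1000 | $\infty$ |
|---|---|---|---|---|---|
| Gradient | 1.37 | 2.31 | 3.31 | 3.76 | 4 |
| Off-diagonal Hessian | 1 | 4.85 | 10.8 | 14.1 | 16 |

By Eq. (12), the gradient saving is the same at every target accuracy. By Result 4, it holds against every single-shot protocol. Since $\Gamma_r\geq Q/4^r$, Result 3 also shows that no forward protocol can lower the constant $4^{-r}$ in Result 1.

### B. Coarse Hessian estimation

Without data, the best Hessian estimate is zero, with error $1/(4d)$. Suppose that we want to reduce this to three quarters of its value. Equations (5), (15) and (13), the last with $\xi=1$, give the following copy numbers.

| Strategy | Copies |
|---|---|
| SPS | $\frac23P(P-1)d$ |
| Any single-shot protocol | at least $\frac13P(P-1)d$ |
| Counter estimator | at most $Pd$ |

The saving now grows linearly with $P$. Half of the Hessian's mean square comes from the terms $\operatorname{Re}\langle\psi_{\{j\}}|O|\psi_{\{l\}}\rangle$, and these $Q$ numbers involve only $P$ states. The same scaling holds for any fixed target fraction between one half and one. Below one half, Eq. (13) requires order $P^2d$ copies.

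## VII. Important remarks and limitations

*Resources.* As in Ref. [4], we count copies of a noiseless circuit. The counter method also needs $P$ controlled Pauli gates, an index state and $2^{r-1}Q$ counter updates per copy. The counters must remain coherent for one batch. These overheads are polynomial in $P$, but our batch sizes are large and unoptimized, and we make no claim about present hardware.

*Other components and observables.* Diagonal Hessian components obey $\partial_j^2f=[f(\pi\mathbf e_j)-f(0)]/2$ [3]. Sharing the samples of $f(0)$ gives variance at most $(1+\sqrt P)^2/(4N)$ without counters. Results 1 and 2 also hold for the normalized Pauli sums $\sum_lh_lO_l/\|\mathbf h\|$ of Ref. [4], with $N$ copies per term. The sampling errors of different terms are independent, and their biases are uncorrelated under the two-design average because $\operatorname{tr}O_lO_{l'}=0$ for $l\neq l'$.

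*Trainability.* A fixed reduction in the relative error still requires $N$ of order at least $d$. Counter estimators therefore do not remove barren plateaus [21].

*Inverse circuits.* Result 3 does not apply if the circuit can be inverted. Long coherent sequences of $U$ and $U^\dagger$ then improve the scaling with precision [12,13]. Gradient estimation also reduces to shadow tomography [14], for which a number of copies polylogarithmic in $P$ and independent of $d$ now suffices [22,23]; see also Ref. [24].

For the average error (4), one backward pass per copy is enough to remove the dependence on $P$ altogether. After running $U$, apply $e^{is\pi O/4}$ with a random sign $s$. Then undo the circuit, adding $s\sigma_j$ to counter $j$ on reaching position $j$. This protocol is a variant of those in Refs. [17,18], and we add only its error analysis (Appendix C.3).

**Result 5.** *Assume the TDS condition, a sufficiently small $\eta>0$ and $d\geq P\eta^{-3}$. With one backward pass per copy and batch size $\mathcal O(\eta^{-2}P\sqrt{1+N/d})$, the whole gradient can be estimated with*

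$$
\mathrm{MSE}\leq\frac{1+\mathcal O(\eta)}{2d+N}. \tag{17}
$$

## VIII. Conclusion

The circuit-averaged gradient error has the form $1/(2d+N/\Gamma)$. The optimal coefficient is $\Gamma=P$ for single-shot protocols and $\Gamma=(1+\sqrt P)^2/4$ for forward protocols with quantum memory. One backward pass achieves $\Gamma=1$. For Hessians, forward protocols with memory save a factor approaching sixteen over SPS at high precision, and a factor of order $P$ at coarse precision.

Three questions remain open: the exact single-shot constant for Hessians, the extension of Result 3 to adaptive protocols with $K\gtrsim\sqrt d$ branches, and the effect of noise in the counters.

## Appendix A: Basic properties of the counters

### 1. Moments of the initial state

Let $p\in[-\pi,\pi)$ be the counter momentum, so that $e^{-ip}|x\rangle=|x+1\rangle$ and $x=i\partial_p$. The initial momentum wavefunction is real and even. We write $\mathbb E_p$ for averages over the initial momenta, which are independent for different counters.

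The inequality $|y\cos y|\leq|\sin y|$ for $|y|\leq\pi/2$ shows that the initial value of $x$ has variance at most $\delta^{-2}$. Applying $\cos p$ multiplies the initial state by $\cos\delta$ and adds amplitudes $\sin\delta/(2\sqrt L)$ at $x=\pm L$. Therefore

$$
\mathbb E_p\cos p=\cos\delta,\qquad\mathbb E_p\sin^2p\leq\delta^2,\qquad\mathbb E_p(1-\cos p)^2=(1-\cos\delta)^2+\frac{\sin^2\delta}{2L}\leq\delta^3. \tag{A1}
$$

### 2. Mean and variance of the readout

The update for edge $e$ is $u_e=\exp(-ip_eX_e\otimes O)$. It commutes with $O$, so measuring $O$ first does not affect the counter statistics. Let $u_{<e}$ be the product of the earlier updates. Since $x_e=i\partial_{p_e}$, each copy adds the operator

$$
A_e(p)=u_{<e}^\dagger(X_e\otimes O)u_{<e}
$$

to $x_e$ in the Heisenberg picture.

An update on a disjoint edge leaves $X_e$ unchanged. For $e=\{a,b\}$ and $e'=\{a,c\}$, the operator $u_{e'}^\dagger$ fixes $|b\rangle$ and maps $|a\rangle$ to $\cos p_{e'}|a\rangle+iO\sin p_{e'}|c\rangle$. Averaging over $p_{e'}$ thus multiplies $X_e$ by $\cos\delta$. Iterating gives

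$$
\mathbb E_pA_e=c_eX_e\otimes O, \tag{A2}
$$

which proves that Eq. (7) is unbiased.

For a real vector $\kappa$, put $A_\kappa=\sum_e\kappa_eA_e$ and $\alpha_\kappa(p)=\langle\Psi|A_\kappa|\Psi\rangle$. Define $X_\kappa$ likewise. At fixed $p$ the copies are independent, so

$$
\operatorname{Var}\sum_e\kappa_ex_e\leq\frac{\|\kappa\|^2}{\delta^2}+B\,\mathbb E_p\|A_\kappa\Psi\|^2+B^2\operatorname{Var}_p\alpha_\kappa. \tag{A3}
$$

There is no cross term with the initial counter values. Indeed, the momentum wavefunction $\varphi$ and the function $\alpha_\kappa$ are real, so $\langle i\partial_{p_e}\varphi|\alpha_\kappa\varphi\rangle$ is purely imaginary.

### 3. Size of the disturbance

Let $Z_e(p)$ be the $k\times k$ Hermitian matrix obtained from $A_e-X_e\otimes O$ by setting $O=+1$. Setting $O=-1$ gives minus its complex conjugate, because all $X_e$ are real. With entrywise real and imaginary parts,

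$$
A_e-X_e\otimes O=\operatorname{Re}Z_e\otimes O+i\operatorname{Im}Z_e\otimes1. \tag{A4}
$$

The operator norm of (A4) is at most the Frobenius norm $\|Z_e\|_F$. From Eq. (A2), $\|X_e\|_F^2=2$ and $n_e<2k$, we obtain

$$
\mathbb E_p\|Z_e\|_F^2=4(1-c_e)\leq4k\delta^2. \tag{A5}
$$

We also need a first-order expansion. Each update equals $1-i\sin p_e\,X_e\otimes O-(1-\cos p_e)X_e^2$ and satisfies $\|u_e-1\|^2=2(1-\cos p_e)$. Telescoping the products in $A_e$ bounds the terms containing two or more factors $u_{e'}-1$ by a constant times $(\sum_{e'}\|u_{e'}-1\|)^2$. There are at most $k^2$ edges, so

$$
A_e=X_e\otimes O+i\sum_{e'<e}\sin p_{e'}\,[X_{e'},X_e]+\Delta_e,\qquad\|\Delta_e\|\leq\mathcal O(k^2)\sum_{e'}(1-\cos p_{e'}).
$$

For $e=\{a,b\}$ and $e'=\{a,c\}$, the commutator is $|c\rangle\langle b|-|b\rangle\langle c|$. Its mean in $|\Psi\rangle$ has modulus at most $2\sqrt{w_bw_c}$. The variables $\sin p_{e'}$ are independent and centered, so Eq. (A1) gives

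$$
\sqrt{\operatorname{Var}_p\alpha_e}\leq2\delta\Big(w_b\sum_cw_c+w_a\sum_{c'}w_{c'}\Big)^{1/2}+\mathcal O(k^4\delta^{3/2}). \tag{A6}
$$

Here $c$ ranges over the other neighbors of $a$, and $c'$ over the other neighbors of $b$.

## Appendix B: Quantum-circuit averages

For a two-design $W$ and a non-identity Pauli operator $O$, the standard second-moment identity (see Ref. [4], Appendix A) is

$$
\big\langle(W^\dagger OW)^{\otimes2}\big\rangle=\frac{d\,\tau-1}{d^2-1},
$$

where $\tau$ is the swap operator. Averaging over $W_P$ therefore gives

$$
\langle M_{ab}M_{a'b'}\rangle_{W_P}=\frac{d\,G_{ab'}G_{a'b}-G_{ab}G_{a'b'}}{d^2-1}. \tag{B1}
$$

For $a\neq b$, let $j$ be the last position at which the two sets differ. Then $G_{ab}=\pm i\langle u|W_{j-1}^\dagger\sigma_jW_{j-1}|u'\rangle$ for unit vectors $u,u'$ independent of $W_{j-1}$, and the same identity applies. With $v=d/(d^2-1)$, we find

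$$
\langle|M_{ab}|^2\rangle\leq v\quad\text{for all }a,b,\qquad\langle|G_{ab}|^2\rangle\leq v\quad\text{for }a\neq b. \tag{B2}
$$

Distinct edges in $E_S$ share no vertex. Equations (B1) and (B2) and the Cauchy–Schwarz inequality thus give, for $e,e'\in E_S$,

$$
\langle m_em_{e'}\rangle=\frac{\delta_{ee'}}{2d}+\mathcal O(d^{-2}),\qquad\langle y_S^2\rangle=\frac{1+\mathcal O(1/d)}{2^rd}. \tag{B3}
$$

Finally, put $Z_\kappa=\sum_e\kappa_eZ_e$. By Eq. (A4), $\alpha_\kappa(p)-\alpha_\kappa(0)$ equals

$$
\sum_{a,b}\sqrt{w_aw_b}\,\big[(\operatorname{Re}Z_\kappa)_{ab}M_{ab}+i(\operatorname{Im}Z_\kappa)_{ab}G_{ab}\big].
$$

The matrix $Z_\kappa$ is independent of the circuit, and its imaginary part has zero diagonal. Cauchy–Schwarz and Eq. (B2) yield

$$
\langle\operatorname{Var}_p\alpha_\kappa\rangle\leq2v\,\mathbb E_p\|Z_\kappa\|_F^2. \tag{B4}
$$

## Appendix C: Optimized sampling errors

### 1. Arbitrary circuits (Result 1)

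An edge has *type* $t\leq r/2$ if its vertices have sizes $t$ and $r-t$. We estimate the different types on separate copies.

- For type 0, take $w_\emptyset=Q^{-1/4}$ and $w_S=(1-w_\emptyset)/Q$. Put $\omega=1/Q$.
- For type $t\geq1$, spread weight $1/2$ uniformly over each of the two sizes, or weight 1 if they coincide. Put $\omega=2/P$.

In both cases, the expression in parentheses in Eq. (A6) is at most $\omega$. For type 0, this is because $S$ has no neighbor other than $\emptyset$. For the other types, it follows from $w_a,w_b\leq1/P$.

Choose $L=k^9$ and $B=\lceil1/(\delta^2\sqrt\omega)\rceil$. Since $\omega\geq1/k$, Eq. (A6) gives $\operatorname{Var}_p\alpha_e=\mathcal O(\delta^2\omega)$. Equation (A5) gives $\mathbb E_p\|A_e\Psi\|^2\leq(\sqrt{w_a+w_b}+2\delta\sqrt k)^2$ and $c_e\geq1-k\delta^2$. By Eq. (A3), a whole number of batches containing $N'$ copies yields

$$
\operatorname{Var}\widehat m_e\leq\frac{w_a+w_b+\mathcal O(\sqrt\omega)}{4N'w_aw_b}.
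$$

For type 0, this is $[1+\mathcal O(Q^{-1/4})]Q/(4N')$. For the other types, $1/(w_aw_b)=\mathcal O(Q)$, so it is $\mathcal O(QP^{-1/2}/N')$.

Give each type $t\geq1$ a fraction $P^{-1/4}/r$ of the copies, and give the rest to type 0. Rounding to whole batches has relative effect $\mathcal O(P^{-1/4})$ once $N\geq2rP\max B$.

Each $E_S$ contains exactly one edge of type 0. We combine the edges by Eq. (3), using independence between types and the triangle inequality within a type. Since $Q\geq P$,

$$
\operatorname{Var}\widehat y_S\leq4^{1-r}\left[\frac Q{4N}+\mathcal O\!\left(\frac{QP^{-1/4}}N\right)\right],
$$

which is Eq. (9). ∎

### 2. Two-design circuits (Result 2)

Let $w^*$ attain the minimum in Eq. (10), and use the weights $w_a=(1-\eta)w^*_{|a|}+\eta/k$. Choose $L=\lceil k\eta^{-3/2}\rceil$. Then $\delta^2=\Theta(\eta^3/k^2)$, $B\delta^2=\Theta(k/\eta^2)$ and $B\leq2\eta d$.

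For $\kappa$ supported on one $E_S$, the edges are disjoint, so

$$
\rho^2:=\|(X_\kappa\otimes O)\Psi\|^2=\sum_{e=\{a,b\}}\kappa_e^2(w_a+w_b)\geq\frac{2\eta}k\|\kappa\|^2.
$$

Equation (A5) now gives $\mathbb E_p\|Z_\kappa\|_F^2=\mathcal O(\eta^2)\rho^2$. The first term of Eq. (A3) is $\mathcal O(\eta)B\rho^2$, and the second is at most $[1+\mathcal O(\eta)]B\rho^2$. By Eq. (B4), the circuit average of the third is $\mathcal O(\eta^2B/d)B\rho^2$. Also, $c_e=1-\mathcal O(\eta^3)$.

Put $N'=B\lfloor N/B\rfloor$ and $h_e=h(w_a,w_b)$. The $\widehat m_e$ are unbiased, so the bias of $\widehat y_S$ is $-2^{1-r}\sum_e(1-\lambda_e)m_e$. Combining the variance bound with Eq. (B3) gives

$$
\big\langle\mathbb E(\widehat y_S-y_S)^2\big\rangle\leq[1+\mathcal O(\eta)]\,4^{1-r}\sum_{e\in E_S}\left[\frac{(1-\lambda_e)^2}{2d}+\frac{\lambda_e^2}{2N'h_e}\right].
$$

The choice $\lambda_e=N'h_e/(d+N'h_e)$ makes each bracket equal to $1/[2(d+N'h_e)]$. If $N'=0$, the zero estimator gives the same value. Finally, $h_e\geq(1-\eta)h(w^*_{|a|},w^*_{|b|})$ and $(N-N')h_e\leq2\eta d$. This proves Eq. (11). ∎

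### 3. One backward pass (Result 5)

Let $\tilde\sigma_j=(W_P\cdots W_j)\sigma_j(W_P\cdots W_j)^\dagger$ and $|\chi_s\rangle=e^{is\pi O/4}|\psi_\emptyset\rangle$. Then

$$
\mathbb E_s\,s\langle\chi_s|\tilde\sigma_j|\chi_s\rangle=\tfrac i2\langle\psi_\emptyset|[\tilde\sigma_j,O]|\psi_\emptyset\rangle=\partial_jf.
$$

Equation (A3) applies with $s$ included in the state of each copy and $A_j=s\,u^\dagger\tilde\sigma_ju$. Here $u$ is the ordered product of $e^{-isp_l\tilde\sigma_l}$ over $l>j$.

Put $Z=u^\dagger\tilde\sigma_ju-\tilde\sigma_j$. Averaging over $p_l$ conjugates by $\tilde\sigma_l$ with probability $\mathbb E_p\sin^2p_l\leq\delta^2$ and otherwise does nothing. Hence

$$
\|\mathbb E_pZ\|\leq2P\delta^2,\qquad\mathbb E_p\operatorname{tr}Z^2=-2\operatorname{tr}(\tilde\sigma_j\mathbb E_pZ)\leq4dP\delta^2.
$$

For any traceless Hermitian $Z'$ independent of $W_0$, the average of $\langle\chi_s|Z'|\chi_s\rangle^2$ over $W_0$ is $\operatorname{tr}Z'^2/[d(d+1)]$. Apply this to $Z$ and to $\mathbb E_pZ$. The estimate $x_j/B$, averaged over batches containing $N'=B\lfloor N/B\rfloor$ copies, then satisfies

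$$
\langle\mathrm{bias}^2\rangle\leq\frac{4P^2\delta^4}d,\qquad\langle\mathrm{variance}\rangle\leq\frac1{N'}\left(1+\frac1{B\delta^2}+\frac{4BP\delta^2}d\right).
$$

Take $L=\lceil\sqrt{P/\eta}\,(1+N/d)^{1/4}\rceil$ and $B=\lceil1/(\eta\delta^2)\rceil$. The two bounds become $\mathcal O(\eta^2)/(d+N)$ and $[1+\mathcal O(\eta)]/N'$, and $B=\mathcal O(\eta)(d+N)$. Scaling the estimate by $N'/(2d+N')$ and using Eq. (B3) gives Eq. (17). ∎

## Appendix D: Lower bounds

We use the van Trees argument [25] on a compact manifold with its invariant measure. For each $S$, let $D_S$ be a smooth vector field with divergence $\gamma_S$. Let $q$ be the probability of the observed data, and let $I_S=\mathbb E[(D_S\log q)^2]$ be the Fisher information. Integration by parts gives

$$
\langle D_Sy_S\rangle=\big\langle\mathbb E[(\widehat y_S-y_S)(\gamma_S+D_S\log q)]\big\rangle.
$$

Since $\mathbb E[D_S\log q]=0$, summing over $S$ and applying Cauchy–Schwarz yields

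$$
\mathrm{MSE}\geq\frac{\big(Q^{-1}\sum_S\langle D_Sy_S\rangle\big)^2}{Q^{-1}\sum_S\langle\gamma_S^2+I_S\rangle}. \tag{D1}
$$

Our vector fields vary only $W_P$. The integration by parts is performed at fixed $W_0,\dots,W_{P-1}$ and then averaged over these modules.

Let $\Phi$ be the matrix with columns $W_P^\dagger|\psi_a\rangle$. It is independent of $W_P$ and satisfies $\Phi^\dagger\Phi=G$. Define $Y_S=2^{-r}\sum_{a\subseteq S}|S\setminus a\rangle\langle a|$, so that $y_S=\operatorname{tr}(Y_SM)$.

### 1. Forward protocols (Result 3)

We may assume $K<\sqrt d$. Let $\Phi$ have one column per branch, and write $\Phi=JG^{1/2}$ with a $d\times K$ isometry $J$. Then $V=W_PJ$ is a Haar-random isometry independent of the earlier modules. Put $\Pi=VV^\dagger$ and $T=V^\dagger OV$, so that $y_S=\operatorname{tr}(G^{1/2}Y_SG^{1/2}T)$.

For $z\in[0,1]^{r+1}$, define

$$
D_SV=(1-\Pi)OVC_S,\qquad C_S=\sum_{a\subseteq S}z_{|a|}\,|S\setminus a\rangle\langle a|.
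$$

This field is tangent to the manifold of isometries because $V^\dagger D_SV=0$. With $s_t=z_t+z_{r-t}$, set

$$
\mathsf a=2^{-r}\sum_t\binom rts_t,\qquad\mathsf b=d\sum_t\binom rts_t^2+4N\max_t\frac{\binom rt}{\binom Pt}z_t^2.
$$

We show that the numerator and denominator of Eq. (D1) are controlled by $\mathsf a^2$ and $\mathsf b$.

*Numerator.* We have $D_ST=(1-T^2)C_S+C_S^\dagger(1-T^2)$. The second-moment identity gives $\langle T^2\rangle=(Kd-1)/(d^2-1)$ times the identity. Moreover,

$$
\operatorname{tr}[Y_S(C_S+C_S^\dagger)]=\mathsf a,\qquad\|C_S+C_S^\dagger\|_F\leq2^r\mathsf a.
$$

Let $\epsilon=\|G-1\|_F$. Then $\|G^{1/2}Y_SG^{1/2}-Y_S\|_F\leq2^{-r}(2\epsilon+\epsilon^2)$, and Eq. (B2) gives $\langle\epsilon^2\rangle\leq K^2v$. Therefore

$$
\langle D_Sy_S\rangle=[1+\mathcal O(K/\sqrt d)]\,\mathsf a.
$$

*Divergence.* In the Euclidean metric, the tangent space splits orthogonally into vectors $VA$, with $A$ anti-Hermitian, and vectors $H$ with $V^\dagger H=0$. The derivative of the field along $VA$ is $(1-\Pi)OVAC_S$, which is orthogonal to $VA$. Along $H$, the part of the derivative in the second subspace is

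$$
-HTC_S+(1-\Pi)OHC_S.
$$

This map is complex linear in $H$. Taking its real trace and using $\operatorname{tr}C_S=0$ gives

$$
\gamma_S=-(d-K)\operatorname{tr}[T(C_S+C_S^\dagger)].
$$

The second-moment identity then yields

$$
\langle\gamma_S^2\rangle=\frac{d(d-K)^2}{d^2-1}\|C_S+C_S^\dagger\|_F^2\leq d\sum_t\binom rts_t^2.
$$

*Fisher information.* We use a standard argument from channel estimation [26]. Purify the protocol and defer its measurements. Its final state $|\Omega\rangle$ results from $N$ uses of $V$, interleaved with isometries independent of $V$. For any measurement,

$$
I_S\leq4\big(\|D_S\Omega\|^2-|\langle\Omega|D_S\Omega\rangle|^2\big).
$$

The vector $D_S|\Omega\rangle$ is a sum of $N$ terms, each with one use of $V$ replaced by $D_SV$. Any two terms are orthogonal, because their inner product contains $V^\dagger D_SV=0$ at the later of the two uses. The $i$th term has squared norm at most $\operatorname{tr}(\varrho_iC_S^\dagger C_S)$, where $\varrho_i$ is the input to the $i$th use and does not depend on $S$.

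The matrix $\sum_SC_S^\dagger C_S$ is diagonal. Its entry at a vertex of size $t$ is $z_t^2\binom{P-t}{r-t}=Qz_t^2\binom rt/\binom Pt$, and it vanishes on other branches. Hence

$$
\frac1Q\sum_SI_S\leq4N\max_t\frac{\binom rt}{\binom Pt}z_t^2. \tag{D2}
$$

Equation (D1) now gives $\mathrm{MSE}\geq[1-\mathcal O(K/\sqrt d)]\,\mathsf a^2/\mathsf b$.

*Choice of $z$.* With $w$ ranging over the weights in Eq. (10),

$$
\frac{\mathsf a^2}{\mathsf b}\geq2\mathsf a-\mathsf b=\min_w\sum_t\binom rt\big(2^{1-r}s_t-ds_t^2-4Nw_tz_t^2\big).
$$

The sum is concave in $z$ and affine in $w$, and both sets are compact and convex. By the minimax theorem, we may maximize over $z$ first. For a given $w$, choose

$$
s_t=\frac{2^{-r}}{d+Nh(w_t,w_{r-t})},\qquad z_t=\frac{w_{r-t}}{w_t+w_{r-t}}\,s_t,
$$

with $z_t=s_t/2$ if both weights vanish. Pairing $t$ with $r-t$ shows that the sum equals the objective in Eq. (10). Some $z$ therefore has $\mathsf a^2/\mathsf b\geq R_r(N)$, which proves Eq. (14).

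*Settings fixed in advance.* In this case, keep only the $k$ vertex columns of $\Phi$. Extend the field to the unitary group by

$$
D_SW_P=\Xi_SW_P,\qquad\Xi_S=(1-\Pi)OVC_SV^\dagger-\text{h.c.}
$$

The divergence is unchanged, since both fields are the same combination of measure-preserving generators, with coefficients depending only on $V$.

The final state is a product of states $W_P|\chi_i\rangle$, where $|\chi_i\rangle$ includes the ancillas and is independent of $W_P$. Thus $I_S\leq4\sum_i\|\Xi_SW_P\chi_i\|^2$. The two terms of $\Xi_S$ have orthogonal ranges, and the first is bounded as in Eq. (D2).

At fixed $V$, the average reduced state of $(1-\Pi)W_P|\chi_i\rangle$ is at most $(1-\Pi)/(d-k)$. The second term therefore has mean squared norm at most $\|C_S\|_F^2/(d-k)$. Since $\sum_S\|C_S\|_F^2\leq k\|\sum_SC_S^\dagger C_S\|$, Eq. (D2) holds on average with an extra factor $1+k/(d-k)$. The rest of the proof is unchanged. ∎

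### 2. Single-shot protocols (Result 4)

We bound the total Fisher information of one run, in the spirit of Gill and Massar [27]. Let $\Phi$ have the $k$ vertex columns, and put $\mathcal Y_S=\Phi Y_S\Phi^\dagger$. The operator $O'=W_P^\dagger OW_P$ is uniformly distributed over traceless Hermitian involutions, and $y_S=\operatorname{tr}(\mathcal Y_SO')$. Use the tangent field

$$
D_SO'=\mathcal Y_S-O'\mathcal Y_SO'.
$$

In the eigenbasis of $O'$, a tangent vector is specified by its off-diagonal $(d/2)\times(d/2)$ block $H$. The tangential derivative of the field maps $H$ to $H\mathcal Y_S^{--}-\mathcal Y_S^{++}H$, whose real trace is $\gamma_S=-d\,y_S$. Integration by parts and Eq. (B3) give

$$
\langle D_Sy_S\rangle=d\langle y_S^2\rangle=2^{-r}[1+\mathcal O(1/d)],\qquad\langle\gamma_S^2\rangle=2^{-r}d\,[1+\mathcal O(1/d)]. \tag{D3}
$$

Condition on the data from earlier runs. The ancilla measurement of the present run can be refined to rank one and moved before $W_P$. Its outcome distribution is independent of $W_P$, and it leaves the circuit in a pure state $|\chi\rangle$.

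Let $|\chi_\pm\rangle$ be the normalized projections of $|\chi\rangle$ onto the eigenspaces of $O'$, and put $\mu=\langle\chi|O'|\chi\rangle$. The outcome $o$ carries Fisher information

$$
\frac{(D_S\mu)^2}{1-\mu^2}=4\big(\operatorname{Re}\langle\chi_+|\mathcal Y_S|\chi_-\rangle\big)^2\leq4^{1-r}\Big|\sum_{a\subseteq S}\bar u_a\,u'_{S\setminus a}\Big|^2,
$$

where $u=\Phi^\dagger\chi_+$ and $u'=\Phi^\dagger\chi_-$. These vectors satisfy $\|u\|^2\leq\|G+M\|/2$ and $\|u'\|^2\leq\|G-M\|/2$.

Let $u^{(t)}$ be the part of $u$ on vertices of size $t$. The triangle and Cauchy–Schwarz inequalities give

$$
\Big(\sum_S\Big|\sum_{a\subseteq S}\bar u_au'_{S\setminus a}\Big|^2\Big)^{1/2}\leq\sum_t\sqrt{\binom rt}\,\|u^{(t)}\|\,\|u'^{(r-t)}\|\leq\sqrt{\beta_r}\,\|u\|\,\|u'\|.
$$

The resulting bound holds for every $|\chi\rangle$, so it is unaffected by adaptivity. The chain rule for Fisher information and Eq. (B2) yield

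$$
\sum_S\langle I_S\rangle\leq4^{-r}\beta_rN\big\langle(\|G\|+\|M\|)^2\big\rangle\leq4^{-r}\beta_rN(1+2k\sqrt v)^2.
$$

Substituting this and Eq. (D3) into Eq. (D1) proves Eq. (15). ∎

## References

[1] M. Cerezo *et al.*, Nat. Rev. Phys. **3**, 625 (2021).

[2] K. Mitarai, M. Negoro, M. Kitagawa and K. Fujii, Phys. Rev. A **98**, 032309 (2018); M. Schuld *et al.*, Phys. Rev. A **99**, 032331 (2019).

[3] A. Mari, T. R. Bromley and N. Killoran, Phys. Rev. A **103**, 012405 (2021).

[4] Y. S. Teo, Phys. Rev. A **107**, 042421 (2023), arXiv:2206.12643.

[5] Y. S. Teo, arXiv:2310.04740.

[6] L. Bittel, J. Watty and M. Kliesch, arXiv:2210.06484.

[7] S. Pedrielli *et al.*, arXiv:2502.02625.

[8] B. Coyle, S. Raj, V. Umathe, E. A. Cherrat and E. Kashefi, arXiv:2606.09734.

[9] P. Sulimov and C. Lehmann, arXiv:2609.14424.

[10] J. Bowles, D. Wierichs and C.-Y. Park, arXiv:2306.14962.

[11] R. Lin and R. Chen, arXiv:2610.14177.

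[12] A. Gilyén, S. Arunachalam and N. Wiebe, Proc. SODA 2019, p. 1425.

[13] W. J. Huggins *et al.*, Phys. Rev. Lett. **129**, 240501 (2022).

[14] A. Abbas *et al.*, arXiv:2305.13362.

[15] G. P. He, arXiv:2307.08167.

[16] D. Li, D. Dulal, M. Ohorodnikov, H. Wang and Y. Ding, arXiv:2408.05406.

[17] G. Verdon, J. Pye and M. Broughton, arXiv:1806.09729.

[18] P. Sinha, arXiv:2411.01420.

[19] S. Ragy, M. Jarzyna and R. Demkowicz-Dobrzański, Phys. Rev. A **94**, 052108 (2016).

[20] V. Bužek, R. Derka and S. Massar, Phys. Rev. Lett. **82**, 2207 (1999).

[21] J. R. McClean *et al.*, Nat. Commun. **9**, 4812 (2018).

[22] F. G. Jeronimo, Q. Huang and L. Liu, arXiv:2608.06345.

[23] S. Grewal, A. Pelecanos, J. Spilecki, E. Tang and J. Wright, arXiv:2610.06781.

[24] *The One and the Many: Polynomial-Time Shadow Tomography*, arXiv:2612.32995.

[25] R. D. Gill and B. Y. Levit, Bernoulli **1**, 59 (1995); P. E. Jupp, J. Multivariate Anal. **101**, 1814 (2010).

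[26] R. Demkowicz-Dobrzański and L. Maccone, Phys. Rev. Lett. **113**, 250801 (2014).

[27] R. D. Gill and S. Massar, Phys. Rev. A **61**, 042312 (2000).
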